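\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ton}{\underset{n\to\infty}{\longrightarrow}}

\title{A short proof of coalescence in small generations for the diffusive randomly biased walk on Galton--Watson trees}
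\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffusive randomly biased walk on a Galton--Watson tree. A theorem of A.~Kagan gives the asymptotic number of $k$-tuples of visited vertices which lie in small generations and obey a hereditary constraint. We give a short proof of this theorem. A first and second moment computation shows that the number of visited descendants of a fixed vertex is asymptotically proportional to its mass under the Mandelbrot measure. One deterministic inequality then treats all values of $k$ and all constraints. The argument needs $\kappa>2$ in place of $\kappa>2k$, uses no ellipticity, and covers generations up to $o(n^{1/2})$, at return times as well as at deterministic times.
\end{abstract}

\section{Introduction}

\subsection{The randomly biased walk and its range}

Under a probability $\Pb$, let $\Env=(\T,(V(x);x\in\T))$ be a real-valued branching random walk, called the environment. The root $e$ has potential $V(e)=0$. Each vertex $x$ has finitely many children $y$, and the families of increments $(V(y)-V(x))_y$ attached to the different vertices $x$ are i.i.d. The Galton--Watson tree $\T$ is supercritical, and $\Pb^*$ is $\Pb$ conditioned on its survival. We regard $\T$ as a subset of the countable set $\U$ of finite words of positive integers. We write $|x|$ for the generation of $x$, $x^*$ for its parent, $u\le x$ if $u$ is $x$ or one of its ancestors in $\T$, and $x\wedge y$ for the most recent common ancestor of $x$ and $y$.

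Attach an extra parent $e^*$ to the root and give each edge $\{x^*,x\}$, $x\in\T$, the conductance $e^{-V(x)}$. Under the quenched probability $\P^{\Env}$, the walk $\X=(X_j)_{j\ge0}$ starts from $e$ and moves along an adjacent edge chosen proportionally to its conductance. Its transition probabilities are denoted by $p^{\Env}(\cdot,\cdot)$. The annealed probabilities are $\P=\Eb[\P^{\Env}(\cdot)]$ and $\P^*=\Eb^*[\P^{\Env}(\cdot)]$. This model goes back to R.~Lyons and R.~Pemantle \cite{LP}. Set
\[
\psi(t):=\log\Eb\Big[\sum_{|x|=1}e^{-tV(x)}\Big],\qquad
\kappa:=\inf\{t>1;\ \psi(t)=0\},\qquad
W_l:=\sum_{|x|=l}e^{-V(x)},
\]
with $\inf\varnothing=\infty$.

\begin{Ass}[The diffusive regime]\label{A1}
The function $\psi$ is finite near $1$, $\psi(1)=0$, $\psi(2)<0$ and $\Eb[W_1^2]<\infty$.
\end{Ass}

By convexity, $v:=-\psi'(1)>0$, $\inf_{[0,1]}\psi=0$ and $\kappa\in(2,\infty]$. We refer to E.~A\"id\'ekon and L.~de Raph\'elis \cite{AR} for the scaling limit of the walk in this regime. The additive martingale $(W_l)$ converges almost surely to a finite limit $W_\infty$. Since $W_l$ is the total conductance of the edges entering generation $l$, the Nash-Williams criterion shows that $\X$ is recurrent. Let $T^0=0$, let $T^s$ be the time of the $s$-th visit to $e^*$, and let $\Ran_T:=\{X_1,\dots,X_T\}\cap\T$ be the range at time $T$.

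\begin{Ass}[The small generations]\label{A2}
The positive integers $\ell_n\le\Lf_n$ satisfy
\[
\liminf_{n\to\infty}\frac{\ell_n}{\log n}>\frac1{2v}\qquad\text{and}\qquad \Lf_n=o(n^{1/2}).
\]
\end{Ass}

We put $\bm L_n:=\Lf_n-\ell_n+1$ and, for $t\ge0$,
\[
\D_n(t):=\big\{x\in\Ran_{T^{\lfloor tn^{1/2}\rfloor}};\ \ell_n\le|x|\le\Lf_n\big\},\qquad \D_n:=\D_n(1).
\]

\subsection{Genealogy of vertices sampled in the range}

Fix $k\ge2$. Let $\Delta^k$ be the set of $\bm x=(x^{(1)},\dots,x^{(k)})\in\T^k$ such that $x^{(i)}\not\le x^{(j)}$ whenever $i\ne j$. For $\D\subset\T$, let $\Delta^k(\D):=\Delta^k\cap\D^k$, and let $\Delta^k_m$ be the set of $k$-tuples of distinct vertices of generation $m$. The object of study is
\[
\A^k(\D,f):=\sum_{\bm x\in\Delta^k(\D)}f(\bm x).
\]
The quotient $\A^k(\D,f)/\A^k(\D,1)$ is the mean of $f$ at a uniform element of $\Delta^k(\D)$, so these sums determine the genealogy of a uniform sample. The constraint $f$ may depend measurably on the environment.

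\begin{Ass}[Heredity]\label{A3}
The function $f:\Delta^k\to[0,\infty)$ is bounded by a constant $\|f\|_\infty$. There is an integer $\mathfrak g\ge1$ such that $f(\bm x)=f(\bm u)$ whenever $m\ge\mathfrak g$, $\bm u\in\Delta^k_m$ and $x^{(i)}\ge u^{(i)}$ for all $i$.
\end{Ass}

This is a rewording of the heredity condition of \cite{K}.

For samples from a whole generation of a Galton--Watson tree, the genealogy was studied by K.B.~Athreya \cite{At} and by S.~Harris, S.~Johnston and M.~Roberts \cite{HJR}, among others. B.~Chauvin and A.~Rouault \cite{CR} sampled two vertices of a branching random walk with high temperature Gibbs weights, and proved that the generation of their most recent common ancestor converges in law. For the range of $\X$, the problem was solved by A.~Kagan, in \cite{K} for small generations and in \cite{Kcrit} for two vertices in a critical generation.

\subsection{The small generations: main results}

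Let $(S_j)_{j\ge0}$ be the random walk with $S_0=0$ whose step has law $\Eb[\sum_{|x|=1}e^{-V(x)}\un_{\{V(x)\in\,\cdot\,\}}]$. Its drift is $v$. The classical many-to-one formula, which follows by induction on $l$, states that for measurable $h\ge0$,
\begin{equation}\label{mto}
\Eb\Big[\sum_{|x|=l}e^{-V(x)}h\big(V(x_1),\dots,V(x_l)\big)\Big]=\Eb\big[h(S_1,\dots,S_l)\big],
\end{equation}
where $x_j$ is the ancestor of $x$ in generation $j$. Define
\[
c_\infty:=\Eb\Big[\Big(\sum_{j\ge0}e^{-S_j}\Big)^{-1}\Big]>0
\qquad\text{and}\qquad
\A^k_l(f):=\sum_{\bm x\in\Delta^k_l}f(\bm x)\prod_{i=1}^ke^{-V(x^{(i)})}.
\]

\begin{theo}\label{T1}
Let $k\ge2$, let Assumptions \ref{A1} and \ref{A2} hold, and let $f$ and $g$ satisfy Assumption \ref{A3}.
\begin{enumerate}
\item[(i)] The limit $\A^k_\infty(f):=\lim_{l\to\infty}\A^k_l(f)$ exists almost surely, and $\A^k_\infty(1)=W_\infty^k$. If $\psi(2k)<0$ and $\Eb[W_1^{2k}]<\infty$, the convergence also holds in $L^2(\Pb^*)$.
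\item[(ii)] In $\P^*$-probability,
\[
\frac{\A^k(\D_n,f)}{(n^{1/2}\bm L_n)^k}\ton c_\infty^k\,\A^k_\infty(f).
\]
\item[(iii)] In $\P^*$-probability on the event $\{\A^k_\infty(g)>0\}$,
\[
\frac{\A^k(\D_n,f)}{\A^k(\D_n,g)}\un_{\{\Delta^k(\D_n)\ne\varnothing\}}\ton\frac{\A^k_\infty(f)}{\A^k_\infty(g)}.
\]
\end{enumerate}
\end{theo}

This is the main theorem of \cite{K} (Theorem 1.1 there), under weaker hypotheses. That paper assumes $\kappa>2k$, higher moments, a deterministic lower bound on the increments of $V$, and a narrower window of generations. We check in subsection \ref{SecHyp} that its hypotheses imply ours.

\begin{remark}
In \cite{K}, (iii) is stated for $g\not\equiv0$. It has to be read on $\{\A^k_\infty(g)>0\}$, since the limit is undefined elsewhere. This event has full $\Pb^*$-probability for $g=1$, but not for every $g\not\equiv0$. For example, if $g$ requires $k$ distinct ancestors in generation $1$, both denominators vanish whenever the root has fewer than $k$ children.
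\end{remark}

The same proof applies to $\tilde\D_n:=\{x\in\Ran_n;\ \ell_n\le|x|\le\Lf_n\}$. Let
\[
c_0:=\frac1{1-e^{\psi(2)}}\Eb\Big[\sum_{|x|=|y|=1,\ x\ne y}e^{-V(x)-V(y)}\Big].
\]

\begin{theo}\label{T2}
Under the hypotheses of Theorem \ref{T1}, in law under $\P^*$,
\[
\frac{\A^k(\tilde\D_n,f)}{(n^{1/2}\bm L_n)^k}\ton\frac{\A^k_\infty(f)}{W_\infty^k}\big(c_\infty c_0^{1/2}|\mathcal N|\big)^k,
\]
where $\mathcal N$ is standard Gaussian and independent of $\Env$. Statement (iii) also holds with $\tilde\D_n$ in place of $\D_n$.
\end{theo}

Theorem 1.2 of \cite{K} gives this conclusion when $\kappa>4k$ and $\Lf_n$ is smaller than $n^{1/2}$ by a power of $n$.

\subsection{The small generations: the genealogical tree}

For $u\in\U$, let $\T^u_l:=\{x\in\T;\ x\ge u,\ |x|=l\}$. For $u\in\T$, let $W^{(u)}_j:=\sum_{x\in\T^u_{|u|+j}}e^{-(V(x)-V(u))}$ be the additive martingale of the subtree rooted at $u$. Almost surely, all the limits
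\begin{equation}\label{defM}
M(u):=\lim_{l\to\infty}\sum_{x\in\T^u_l}e^{-V(x)}=e^{-V(u)}W^{(u)}_\infty,\qquad u\in\T,
\end{equation}
exist and are finite. We set $M(u)=0$ for $u\notin\T$. Then $M(e)=W_\infty$, and $M(u)$ is the sum of $M$ over the children of $u$. These numbers are the cylinder masses of the Mandelbrot measure on the rays of $\T$; see J.-P.~Kahane and J.~Peyri\`ere \cite{KP} and Q.~Liu \cite{Liu}.

We encode the genealogical tree of $\bm x\in\Delta^k$, or of $k$ distinct rays, by the array of integers $\pi(\bm x):=(|x^{(i)}\wedge x^{(j)}|)_{i<j}$. It determines the partition process and the coalescent times considered in \cite{K}.

\begin{coro}[Full genealogy]\label{C}
Let Assumptions \ref{A1} and \ref{A2} hold. Under $\P^*$ conditioned on $\Delta^k(\D_n)\ne\varnothing$, pick $\mathcal X^{(n)}$ uniformly in $\Delta^k(\D_n)$. Under $\P^*$ and given $\Env$, let $\bm\xi$ consist of $k$ independent rays, each passing through $u$ with probability $M(u)/W_\infty$. These rays are almost surely distinct, and the law of $\pi(\mathcal X^{(n)})$ converges to that of $\pi(\bm\xi)$ in total variation. The same is true for $\tilde\D_n$.
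\end{coro}

\subsection{The method and earlier work}

To our knowledge, the only earlier proof of the main theorem of \cite{K} is the original one. It works directly with $k$-tuples. They are classified by their genealogical tree and by the excursions which visit their coordinates, and concentration is obtained from estimates on $2k$-tuples. This is the source of the condition $\kappa>2k$.

We take the limit before forming tuples. Fix a generation $m$ and count the points of $\D_n$ above each of its vertices. By heredity, $\A^k(\D_n,f)$ is a polynomial in these finitely many counts, up to an error due to tuples with two coordinates above the same vertex. \emph{The error is itself bounded by a polynomial in the same counts.} A law of large numbers for each count is therefore enough, and no probability involving more than two vertices has to be estimated.

The tools for this law of large numbers are known. Computing quenched means and variances over i.i.d.\ excursions is the method of P.~Andreoletti and X.~Chen \cite{AC}, of P.~Andreoletti and R.~Diel \cite{AD}, and of \cite{K}. The two-point bound \eqref{two} and the idea of conditioning at an intermediate generation appear in \cite{K}. The later paper \cite{Kcrit} uses second moments of one-vertex counts for $\kappa>2$, and expresses the coalescence of two vertices in a critical generation through masses of subtrees. For Gibbs weights, the description of the genealogy by the limiting measure is in the spirit of \cite{CR}. Our contribution is the reduction of the whole theorem to one-vertex counts, together with a short treatment of these counts.

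In section \ref{Sec2} we state two propositions and deduce the results above. Section \ref{Sec3} proves the propositions. Theorem \ref{T1} uses only textbook facts. Theorem \ref{T2} also uses, as in \cite{K}, a result of Y.~Hu \cite{Hu} on the local time at the root.

\section{Proofs of the theorems and of the corollary}\label{Sec2}

Assumption \ref{A1} is in force from now on. We use two classical facts, reproved in Lemma \ref{LW}:
\[
K:=\sup_{l\ge0}\Eb[W_l^2]<\infty\qquad\text{and}\qquad\Pb^*(W_\infty>0)=1.
\]
Since $\P^*$ has a bounded density with respect to $\P$, convergence almost surely, in probability or in $L^2$ passes from $\P$ to $\P^*$.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

The first proposition is the only estimate on the walk needed for Theorem \ref{T1}. It involves neither $k$ nor $f$.

\begin{proposition}\label{P1}
Under Assumption \ref{A2}, for every $u\in\U$ and $t>0$,
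\[
\frac{\#\{x\in\D_n(t);\ x\ge u\}}{n^{1/2}\bm L_n}\ton t\,c_\infty M(u)\qquad\text{in }L^1(\P).
\]
\end{proposition}

The second one does not involve the walk. For a finite measure $\nu$ on $\T$, write
\[
\nu[u]:=\sum_{x\ge u}\nu(\{x\}),\qquad
\nu^{\otimes k}(f):=\sum_{\bm x\in\Delta^k}f(\bm x)\prod_{i=1}^k\nu(\{x^{(i)}\}),
\]
and let $F_m(f):=\sum_{\bm u\in\Delta^k_m}f(\bm u)\prod_{i=1}^kM(u^{(i)})$.

\begin{proposition}\label{P2}
For almost every environment, the following holds for every $f$ satisfying Assumption \ref{A3}. The sequence $(F_m(f))_{m\ge\mathfrak g}$ is non-decreasing with a finite limit $F(f)$, and $F(1)=W_\infty^k$. Moreover, let $c\ge0$ and let $\nu_n$ be finite measures carried by $\{x\in\T;\ |x|\ge m_n\}$, where $m_n\to\infty$. If $\nu_n[u]\to cM(u)$ for every $u\in\T$, then $\nu_n^{\otimes k}(f)\to c^kF(f)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
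By \eqref{defM}, Proposition \ref{P2} applies with $c=1$ to the measures $\sum_{|x|=l}e^{-V(x)}\delta_x$. Hence $\A^k_l(f)\to F(f)$ almost surely, so that $\A^k_\infty(f)=F(f)$. Under the additional hypotheses in (i), Lemma \ref{LW} with $q=2k$ shows that the bound $\A^k_l(f)\le\|f\|_\infty\sup_jW_j^k$ is square integrable. Dominated convergence completes the proof of (i).

Next fix $t>0$ and let $\nu_n:=(n^{1/2}\bm L_n)^{-1}\sum_{x\in\D_n(t)}\delta_x$. By Proposition \ref{P1} and a diagonal extraction, every subsequence has a further subsequence along which, almost surely, $\nu_n[u]\to tc_\infty M(u)$ for all $u\in\U$. Proposition \ref{P2} applies along this further subsequence. Therefore
\begin{equation}\label{allt}
G_n(t):=\frac{\A^k(\D_n(t),f)}{(n^{1/2}\bm L_n)^k}=\nu_n^{\otimes k}(f)\ton(tc_\infty)^k\A^k_\infty(f)\qquad\text{in probability}.
\end{equation}
The case $t=1$ is (ii). Dividing (ii) for $f$ by (ii) for $g$ gives (iii), because $\A^k(\D_n,g)>0$ implies $\Delta^k(\D_n)\ne\varnothing$.
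\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Corollary 1.2 of \cite{Hu} states that if $\inf_{[0,1]}\psi=0$, $\psi'(1)<0$, $\kappa\in(2,\infty]$ and $\Eb[W_1^2]<\infty$, then for $\Pb^*$-almost every environment,
\[
\frac1{n^{1/2}}\sum_{j=1}^n\un_{\{X_j=e\}}\ton\frac{c_0^{1/2}|\mathcal N|}{p^{\Env}(e,e^*)W_\infty}\qquad\text{in law under }\P^{\Env}.
\]
Let $\tau_n:=n^{-1/2}\sum_{j=1}^n\un_{\{X_j=e^*\}}$. The successive visits to $e$ are followed by a step to $e^*$ independently, with probability $p^{\Env}(e,e^*)$. By the strong law of large numbers, $\tau_n\to c_0^{1/2}|\mathcal N|/W_\infty$ in law under $\P^{\Env}$. In particular, $\tau_n$ converges in law under $\P^*$ to a positive finite limit.

Since $f\ge0$, the function $G_n$ is non-decreasing, and $G_n(0)=0$. Its limit in \eqref{allt} is continuous in $t$. Applying \eqref{allt} on finer and finer finite grids shows that it holds uniformly on compact subsets of $[0,\infty)$, in probability. Now $\D_n(\tau_n)\subset\tilde\D_n\subset\D_n(\tau_n+n^{-1/2})$ and $(\tau_n)$ is tight, so
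\[
\frac{\A^k(\tilde\D_n,f)}{(n^{1/2}\bm L_n)^k}-(\tau_nc_\infty)^k\A^k_\infty(f)\ton0\qquad\text{in }\P^*\text{-probability}.
\]
As $\A^k_\infty(f)$ is a function of $\Env$, the quenched convergence of $\tau_n$ gives the first assertion. For the quotient, use the last display for $f$ and for $g$, and the positivity of the limit of $\tau_n$.
\end{proof}

\subsection{Proof of Corollary \ref{C}}

The quantity $F_m(1)/W_\infty^k$ is the probability, given $\Env$, that the $k$ rays pass through distinct vertices of generation $m$. It tends to $1$, so the rays are distinct. Fix an array of integers $\Pi$ and let $f:=\un_{\{\pi(\cdot)=\Pi\}}$. Replacing the coordinates of $\bm u\in\Delta^k_m$ by descendants does not change $\pi(\bm u)$. Hence $f$ is hereditary, and $F(f)/W_\infty^k=\P^*(\pi(\bm\xi)=\Pi\mid\Env)$.

Theorem \ref{T1}(ii) for the constant function $1$ gives $\P^*(\Delta^k(\D_n)\ne\varnothing)\to1$. Then (iii) with $g=1$ and bounded convergence show that the probability of $\{\pi(\mathcal X^{(n)})=\Pi\}$ tends to that of $\{\pi(\bm\xi)=\Pi\}$. There are countably many arrays, so Scheff\'e's lemma concludes. For $\tilde\D_n$, use Theorem \ref{T2} instead.\qed

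\subsection{Comparison of the assumptions}\label{SecHyp}

We check that Theorem \ref{T1}, including the $L^2$ statement, applies under the hypotheses of \cite[Theorem 1.1]{K}.

There, $\psi(1)=0$, $\psi'(1)<0$, $\kappa>2k$, and $\psi$ is finite on a neighbourhood of $[1,\kappa]$. Thus $\psi<0$ on $(1,2k]$. The mixed moments $\Eb[\sum_{\bm x\in\Delta^j_1}\prod_ie^{-\beta_iV(x^{(i)})}]$ are assumed finite for all positive integers $\beta_1,\dots,\beta_j$ with sum at most $\lceil\kappa\rceil$. Expanding $W_1^{2k}$ then gives $\Eb[W_1^{2k}]<\infty$.

The upper condition on the generations is that $\Lf_n/n^{1/2}$ tends to $0$ even after multiplication by $\Lf_n$ or by one of its iterated logarithms. It implies $\Lf_n=o(n^{1/2})$.

The lower condition is $\ell_n\ge\delta_0^{-1}\log n$. The constant $\delta_0>0$ is chosen so that the event $B_\zeta:=\{\min_{|x|=l}V(x)<3\zeta\}$, where $l$ is $\zeta/\delta_0$ rounded to an integer, has exponentially small probability as $\zeta\to\infty$. For any such $\delta_0$, formula \eqref{mto} and the Cauchy--Schwarz inequality give
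\[
\Pb(S_l<3\zeta)\le\Eb[W_l\un_{B_\zeta}]\le\big(K\,\Pb(B_\zeta)\big)^{1/2}\longrightarrow0.
\]
Since $S_l/l\to v$, this forces $3\delta_0\le v$. Hence $\ell_n\ge(3/v)\log n$, and Assumption \ref{A2} holds.

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{Sec3}

The following lemma is classical (see \cite{Big,KP,Liu}). We include the usual argument.

\begin{lemm}\label{LW}
If $q\ge2$ is an integer with $\psi(q)<0$ and $\Eb[W_1^q]<\infty$, then $\Eb[\sup_lW_l^q]<\infty$. Moreover, $\Pb^*(W_\infty>0)=1$.
\end{lemm}

\begin{proof}
We argue by induction on $q$. The number $C:=\sup_l\|W_l\|_{q-1}$ equals $1$ if $q=2$. It is finite by induction if $q\ge3$, since $\psi(q-1)<0$ by convexity. Expand the $q$-th power of $W_{l+1}=\sum_{|x|=1}e^{-V(x)}W^{(x)}_l$ and condition on the first generation. In a term involving at least two different vertices, the independent variables $W_l^{(x)}$ have exponents at most $q-1$, with sum $q$. Their product therefore has mean at most $C^q$. Thus
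\[
\Eb[W_{l+1}^q]\le e^{\psi(q)}\Eb[W_l^q]+C^q\,\Eb[W_1^q].
\]
So $(W_l)$ is bounded in $L^q$, and Doob's inequality gives the first claim.

The case $q=2$ yields $\Eb[W_\infty]=1$. Hence $\Pb(W_\infty=0)$, which is a fixed point of the offspring generating function, is less than $1$. It is therefore the extinction probability. As $W_\infty=0$ on extinction, the second claim follows.
\end{proof}

\subsection{The range above one vertex}

Let $r(x):=\sum_{w\le x}e^{V(w)}$ be the resistance between $e^*$ and $x\in\T$. By the gambler's ruin formula on the path from $e^*$ to $x$, the walk started from $z\le x$ hits $x$ before $e^*$ with probability $r(z)/r(x)$. Under $\P^{\Env}$, the successive excursions from $e$ to $e^*$ are i.i.d., and each of them visits $x$ with probability
\[
\alpha_x:=1/r(x)\le e^{-V(x)}.
\]
For $u\in\U$ and integers $l,s\ge1$, set
\[
R^u_s(l):=\#\big(\T^u_l\cap\Ran_{T^s}\big)\qquad\text{and}\qquad Z^u(l):=\sum_{x\in\T^u_l}\alpha_x.
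\]
We first compare $R^u_s(l)/s$ with $Z^u(l)$, and then find the limit of $Z^u(l)$.

\begin{lemm}\label{Lwalk}
For all $u\in\U$ and $l,s\ge1$,
\[
\E\Big[\Big|\frac{R^u_s(l)}s-Z^u(l)\Big|\Big]\le\Eb\big[\min(1,se^{-S_l})\big]+\Big(\frac{2K(l+1)}s\Big)^{1/2}.
\]
\end{lemm}

\begin{proof}
\emph{The quenched mean.} We have $\E^{\Env}[R^u_s(l)]=\sum_{x\in\T^u_l}(1-(1-\alpha_x)^s)$. For $\alpha\in[0,1]$, the Bonferroni inequalities give
\[
0\le\alpha-\frac{1-(1-\alpha)^s}{s}\le\alpha\min(1,s\alpha).
\]
Using $\alpha_x\le e^{-V(x)}$ and \eqref{mto}, we obtain
\begin{equation}\label{mean}
\Eb\Big[\Big|\frac{\E^{\Env}[R^u_s(l)]}s-Z^u(l)\Big|\Big]\le\Eb\big[\min(1,se^{-S_l})\big].
\end{equation}

\emph{The quenched variance.} For $|x|=|y|=l$, let $\alpha_{x,y}$ be the quenched probability that one excursion visits both $x$ and $y$. After hitting one of these vertices, the walk must pass through $x\wedge y$ before it reaches the other one or $e^*$. The strong Markov property gives
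\begin{equation}\label{two}
\alpha_{x,y}\le\alpha_x\frac{r(x\wedge y)}{r(y)}+\alpha_y\frac{r(x\wedge y)}{r(x)}\le2e^{-V(x)-V(y)}\sum_{w\le x\wedge y}e^{V(w)},
\end{equation}
which is also true for $x=y$. The events $\{x\in\Ran_{T^s}\}$ and $\{y\in\Ran_{T^s}\}$ have the same quenched covariance as their complements, namely
\[
(1-\alpha_x-\alpha_y+\alpha_{x,y})^s-(1-\alpha_x-\alpha_y+\alpha_x\alpha_y)^s.
\]
This is at most $s\alpha_{x,y}$, because $a^s-b^s\le s\max(a-b,0)$ for $a,b\in[0,1]$. We sum \eqref{two} over $x$ and $y$ and bring the sum over $w$ outside:
\[
\operatorname{Var}^{\Env}\big(R^u_s(l)\big)\le2s\sum_{|w|\le l}e^{V(w)}\Big(\sum_{x\in\T^w_l}e^{-V(x)}\Big)^2=2s\sum_{j=0}^l\sum_{|w|=j}e^{-V(w)}\big(W^{(w)}_{l-j}\big)^2.
\]
By the branching property, the inner sum on the right has mean $\Eb[W_j]\,\Eb[W_{l-j}^2]\le K$. Hence
\[
\E\big[\big(R^u_s(l)-\E^{\Env}[R^u_s(l)]\big)^2\big]\le2sK(l+1).
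\]
The Cauchy--Schwarz inequality and \eqref{mean} complete the proof.
\end{proof}

\begin{lemm}\label{Lenv}
For every $u\in\U$, $Z^u(l)\to c_\infty M(u)$ in $L^1(\Pb)$ as $l\to\infty$.
\end{lemm}

\begin{proof}
Let $\gamma_l:=\Eb[Z^e(l)]$. By \eqref{mto} and reversal of the increments of $S$,
\[
\gamma_l=\Eb\Big[\Big(\sum_{j=0}^le^{S_j-S_l}\Big)^{-1}\Big]=\Eb\Big[\Big(\sum_{j=0}^le^{-S_j}\Big)^{-1}\Big],
\]
which decreases to $c_\infty$. Write $l=a+b$ with $a=\lfloor l/2\rfloor$, and take $l$ so large that $a\ge|u|$. For $z\in\T$ with $|z|=a$, let
\[
Y_z:=\sum_{x\in\T^z_l}\Big(\sum_{z\le w\le x}e^{V(w)-V(z)}\Big)^{-1}.
\]
Given the environment up to generation $a$, the $Y_z$ are independent copies of $Z^e(b)$. They have mean $\gamma_b$, and variance at most $K$ since $Z^e(b)\le W_b$. Dropping the terms $w<z$ from $r(x)$ shows that $Z^z(l)\le e^{-V(z)}Y_z$. Now decompose
\[
Z^u(l)=\gamma_b\sum_{z\in\T^u_a}e^{-V(z)}+\sum_{z\in\T^u_a}e^{-V(z)}(Y_z-\gamma_b)-\sum_{z\in\T^u_a}\big(e^{-V(z)}Y_z-Z^z(l)\big).
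\]
The first term tends to $c_\infty M(u)$ almost surely, and in $L^1$ because it is bounded by $\sup_jW_j$. By conditional independence, the second term has second moment at most
\[
K\,\Eb\Big[\sum_{|z|=a}e^{-2V(z)}\Big]=Ke^{a\psi(2)}\longrightarrow0.
\]
The last sum has non-negative terms. Its mean is thus at most the mean obtained for $u=e$, which is $\gamma_b-\gamma_l\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $s_n:=\lfloor tn^{1/2}\rfloor$. By Assumption \ref{A2}, there is $v'\in(0,v)$ such that $s_ne^{-v'\ell_n}\to0$. By the law of large numbers for $S$,
\[
\sup_{l\ge\ell_n}\Eb\big[\min(1,s_ne^{-S_l})\big]\le s_ne^{-v'\ell_n}+\sup_{l\ge\ell_n}\Pb(S_l<v'l)\ton0.
\]
We also have $(\Lf_n+1)/s_n\to0$ and $\ell_n\to\infty$. Lemmas \ref{Lwalk} and \ref{Lenv} therefore give
\[
\max_{\ell_n\le l\le\Lf_n}\E\Big[\Big|\frac{R^u_{s_n}(l)}{s_n}-c_\infty M(u)\Big|\Big]\ton0.
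\]
It remains to average over the $\bm L_n$ values of $l$ and to use $s_n/n^{1/2}\to t$.
\end{proof}

\begin{remark}
The constant $1/(2v)$ in Assumption \ref{A2} cannot be lowered. Indeed, $\P^{\Env}(x\in\Ran_{T^s})\le\min(1,se^{-V(x)})$, so \eqref{mto} gives $\E[R^e_s(l)]/s\le\Eb[\min(1,e^{S_l}/s)]$. If $\limsup_n\Lf_n/\log n<1/(2v)$ and $s=\lfloor n^{1/2}\rfloor$, this tends to $0$ uniformly in $l\le\Lf_n$. The left-hand side in Theorem \ref{T1}(ii) then tends to $0$ in probability, even for $f=1$.
\end{remark}

\subsection{From one vertex to \texorpdfstring{$k$}{k}-tuples}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\eta_m:=\sum_{|u|=m}M(u)^2$. By the branching property, $\Eb[\eta_m]=e^{m\psi(2)}\Eb[W_\infty^2]$. This is summable in $m$, so $\eta_m\to0$ almost surely. Fix an environment for which this convergence and \eqref{defM} hold. The rest of the proof is deterministic.

Let $m\ge\mathfrak g$ and let $\nu$ be a finite measure carried by $\{|x|\ge m\}$. We claim that
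\begin{equation}\label{key}
0\le\nu^{\otimes k}(f)-\sum_{\bm u\in\Delta^k_m}f(\bm u)\prod_{i=1}^k\nu[u^{(i)}]\le\binom k2\|f\|_\infty\,\nu[e]^{k-2}\sum_{|u|=m}\nu[u]^2.
\end{equation}
To see this, sort the tuples $\bm x$ by the tuple $\bm u$ of their ancestors in generation $m$. If these ancestors are distinct, then $\bm x\in\Delta^k$ and $f(\bm x)=f(\bm u)$. Such tuples contribute exactly the subtracted sum. Every other tuple has two coordinates with the same ancestor in generation $m$. For a given pair of coordinates, these tuples have total product mass $\nu[e]^{k-2}\sum_{|u|=m}\nu[u]^2$. This proves \eqref{key}.

For $\nu=\sum_{|x|=m+1}M(x)\delta_x$, the lower bound in \eqref{key} reads $F_{m+1}(f)\ge F_m(f)$. Since $F_m(f)\le\|f\|_\infty W_\infty^k$, the limit $F(f)$ exists and is finite. Expanding $W_\infty^k=(\sum_{|u|=m}M(u))^k$ gives
\[
0\le W_\infty^k-F_m(1)\le\binom k2W_\infty^{k-2}\eta_m,
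\]
so $F(1)=W_\infty^k$.

Finally, apply \eqref{key} to $\nu_n$ and let $n\to\infty$ with $m$ fixed. Generation $m$ is finite, so we may pass to the limit in both sums over its vertices:
\[
\limsup_{n\to\infty}\big|\nu_n^{\otimes k}(f)-c^kF_m(f)\big|\le\binom k2\|f\|_\infty\,c^kW_\infty^{k-2}\eta_m.
\]
Letting $m\to\infty$ ends the proof.
\end{proof}

\end{document}
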